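\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\let\proof\relax\let\endproof\relax
\usepackage{amsthm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Stronger Lower Bounds for\\ Online Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the online edge-disjoint paths problem, pairs of vertices of a known $n$-vertex network arrive in adversarial order. Each pair must be rejected or immediately joined by a path that is edge-disjoint from all earlier paths. A folklore randomized algorithm is $O(\sqrt n)$-competitive on sparse networks, while the best known lower bound for randomized algorithms, from 1996, is $\Omega(n^{0.138})$. We raise the lower bound to $\Omega(n^{0.3899})$, even for undirected planar networks of maximum degree three. For directed multicast requests with $d$ receivers, we prove a lower bound with exponent $\frac12-O(\frac{1}{\log d})$. This matches the exponent of the folklore algorithm as $d$ grows.
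\end{abstract}

\section{Introduction}

In the online edge-disjoint paths problem (EDP), we are given a network with $n$ vertices, and connection requests arrive one at a time. A request is a pair of vertices. We may reject it, or accept it and reserve a path between the two vertices that shares no edge with the paths reserved so far. Decisions are final, and the goal is to accept as many requests as possible. An online algorithm is judged by its competitive ratio, the largest factor by which the offline optimum can exceed the expected number of requests that it accepts.

EDP is the basic model of admission control in a network whose links carry one connection each. Deterministic algorithms do poorly even on a line, where one long path can block $n-1$ short ones. Randomization changes the picture on many specific networks, and logarithmic ratios are achievable on trees and meshes \cite{abfr,aglr,kt}. Logarithmic ratios are also achievable on every network once each link can carry $\Omega(\log n)$ connections \cite{aap}.

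General networks with unit capacities are much less well understood. A randomized greedy algorithm is $O(\sqrt{|E|})$-competitive, which is $O(\sqrt n)$ when the network is planar or has bounded degree. Bartal, Fiat and Leonardi \cite{bfl} showed that a polynomial loss is unavoidable. They proved a lower bound of $\Omega(n^{c})$ with $c=\frac23(1-\log_4 3)\approx 0.138$. To the best of our knowledge, this exponent has not been improved since it appeared in 1996, which leaves the following question.
\medskip

\noindent\emph{How close to $\sqrt n$ is the best competitive ratio for online routing in sparse networks with unit capacities?}
\medskip

Our main result removes more than two thirds of the gap between the two exponents. Let $H$ be the binary entropy function, let $\theta\approx 0.11003$ be the solution of $H(\theta)=\frac12$ in $(0,\frac12)$, and put
\[
\gamma=\tfrac12-\theta>0.3899 .
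\]

\begin{theorem*}[Informal]
Every randomized algorithm for online EDP has competitive ratio at least $n^{\gamma-o(1)}$, even on undirected planar networks of maximum degree three with all terminals on the outer face.
\end{theorem*}

The bound places no restriction on running time. It also holds for vertex-disjoint paths and for directed acyclic networks. We do not close the gap for paths: the correct exponent lies between $\gamma$ and $\frac12$, and we do not determine it. We do close the gap, in the limit, for directed networks in which a request may have a bounded number of receivers.

\begin{theorem*}[Informal]
For online multicast with $d$ receivers in sparse directed networks, the exponent of the best competitive ratio tends to $\frac12$ as $d\to\infty$.
\end{theorem*}

The proof has two parts. We first show that it is hard to select an increasing chain of grid points online, using a recursion that follows Pascal's triangle. We then realize the grid by a planar network whose size is roughly the larger of the side length of the grid and the square of the chain length. The constant $\theta$ is the point at which these two quantities balance.

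\section{Model}

The network $G=(V,E)$ is known in advance and $n=|V|$. A vertex may appear in several requests. For a request sequence $\sigma$, let $\OPT(\sigma)$ be the largest number of requests that can be joined by pairwise edge-disjoint paths, and let $\ALG(\sigma)$ be the number accepted by an online algorithm. The algorithm may choose any available path, but it cannot later drop or reroute it. It is $c$-competitive if $\E[\ALG(\sigma)]\ge \OPT(\sigma)/c$ for every fixed $\sigma$. Thus the adversary is oblivious and ratios are at least $1$. Allowing an additive constant that is independent of the network would change our bounds only by a constant factor.

In the multicast version, $G$ is directed and a request consists of a source and $d$ receivers. To accept it, the algorithm must reserve a directed tree, rooted at the source, that reaches all receivers and is edge-disjoint from the earlier trees. The case $d=1$ is directed EDP.

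We write $[p]=\{1,\dots,p\}$. Until Section~\ref{sec:multicast}, all requests are pairs.

\subsection{Related Work}

Closest to our work is that of Bartal, Fiat and Leonardi \cite{bfl}. They construct a hard distribution for online independent set in a known graph by substituting a small instance into itself, and they realize its conflicts by requests that must cross in a planar brick wall. We use both of these ideas. The same topological obstruction underlies the integrality gap example of Garg, Vazirani and Yannakakis \cite{gvy}. The paper \cite{bfl} also treats preemptive algorithms and path coloring, which our results do not cover.

Lemma~\ref{lem:branch} uses a device that Tr\"obst and Udwani \cite{tu} applied to online hypergraph matching. Two indistinguishable options arrive, and a fair coin makes one of them red and the other blue. The red option is compatible with everything that follows, while the blue option conflicts with all of it. Their instance gives a lower bound that is linear in the size of the hyperedges, and De and Singh \cite{ds} prove a bound of a similar form for online independent set. In our setting a request is only a pair of vertices, and $r$ consecutive coin flips require exponentially many terminals in $r$. The new ingredients are the unbalanced recursion of Theorem~\ref{thm:pascal} and the networks of Lemma~\ref{lem:funnel}, which together keep this cost polynomial.

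Kolman and Scheideler \cite{ks} give online algorithms whose ratios depend on routing parameters of the network, and Leonardi \cite{leonardi} surveys online routing. Offline, undirected EDP has an $O(\sqrt n)$-approximation \cite{cks}, and directed EDP is NP-hard to approximate within $|E|^{1/2-\epsilon}$ \cite{gkrsy}. Such hardness results say nothing about online algorithms with unlimited computation.

\section{Increasing Chains}\label{sec:chains}

Two points $(x,y)$ and $(x',y')$ \emph{cross} if $(x-x')(y-y')<0$. A set of points is a \emph{strict chain} if $(x-x')(y-y')>0$ for every two of its points. In the \emph{chain game}, points of a grid arrive one at a time. An online algorithm accepts or rejects each point irrevocably, and no two accepted points may cross. Note that the algorithm may accept points in a common row or column, although a strict chain contains no such pair.

\begin{definition}
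A \emph{$(p,q,k,a)$-gadget} is a distribution over sequences of distinct points of $[p]\times[q]$, all of the same length, such that:
\begin{enumerate}
\item every sequence in the support contains a strict chain of $k$ points;
\item for every online algorithm for the chain game, the accepted set $S$ satisfies
\begin{equation}\label{eq:hard}
\E|S|\le a\cdot\Pr[S\neq\emptyset].
\end{equation}
\end{enumerate}
\end{definition}

Both sides of \eqref{eq:hard} are linear in the distribution of $S$. It therefore suffices to verify it for deterministic algorithms, and it then holds for randomized ones. The factor $\Pr[S\ne\emptyset]$ is needed when many copies of a gadget are combined, since an algorithm could otherwise gain by entering only those copies that look favorable.

A gadget remains a gadget if we increase $p$, $q$ or $a$. Exchanging the two coordinates gives its \emph{transpose}, which is a $(q,p,k,a)$-gadget. Our first operation adds the chain lengths of two gadgets without increasing the larger of their two values of $a$.

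\begin{lemma}\label{lem:branch}
Given a $(p_1,q_1,k_1,a)$-gadget $\Gamma_1$ and a $(p_2,q_2,k_2,2a)$-gadget $\Gamma_2$, there is a $(p_1+2p_2,\;2q_1+q_2,\;k_1+k_2,\;2a)$-gadget.
\end{lemma}

\begin{proof}
Split the columns, from left to right, into intervals $L,M,R$ of lengths $p_2,p_1,p_2$. Split the rows, from bottom to top, into intervals $B,C,U$ of lengths $q_1,q_2,q_1$. The sequence is generated as follows, with all samples independent (see Figure~\ref{fig:branch}).
\begin{enumerate}
\item Let a sample of $\Gamma_1$ arrive in $M\times B$.
\item Let a second sample of $\Gamma_1$ arrive in $M\times U$.
\item Flip a fair coin to choose $L\times C$ or $R\times C$, and let a sample of $\Gamma_2$ arrive there.
\end{enumerate}
If the coin chooses $L\times C$, call $M\times U$ red and $M\times B$ blue. Otherwise, exchange the colors. Every point of the blue block crosses every point of step~3. Every point of the red block forms a strict chain with every point of step~3. In particular, the sequence contains a strict chain of $k_1+k_2$ points.

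Fix a deterministic algorithm. Let $X_1,X_2,Y$ be the numbers of points it accepts in the three steps, and let $Z\in\{0,1,2\}$ be the number of indices $i$ with $X_i>0$. Once everything before a step is fixed, the algorithm plays the chain game on a fresh sample in that step. Hence $\E X_i\le a\Pr[X_i>0]$ for $i=1,2$, and so
\[
\E[X_1+X_2]\le a\Pr[Z=1]+2a\Pr[Z=2].
\]
Now condition on the first two samples. They determine $Z$ and are independent of the coin. If $Z=2$, the algorithm holds a blue point and $Y=0$. If $Z=1$, it holds a blue point with probability $\frac12$, and otherwise it accepts at most $2a$ further points in expectation. If $Z=0$, we apply \eqref{eq:hard} to $\Gamma_2$ for each outcome of the coin. This gives
\[
\E Y\le a\Pr[Z=1]+2a\Pr[Z=0,\,Y>0].
\]
Adding the two inequalities yields
\[
\E|S|\le 2a\bigl(\Pr[Z\ge1]+\Pr[Z=0,\,Y>0]\bigr)=2a\Pr[S\ne\emptyset].\qedhere
\]
\end{proof}

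\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,5} {
\begin{scope}[shift={(\s,0)}]
  \draw (0,0) rectangle (3.2,2.2);
  \draw[gray] (1.2,0)--(1.2,2.2) (2,0)--(2,2.2) (0,0.6)--(3.2,0.6) (0,1.6)--(3.2,1.6);
  \node at (0.6,-0.25) {\small $L$}; \node at (1.6,-0.25) {\small $M$}; \node at (2.6,-0.25) {\small $R$};
  \node at (-0.25,0.3) {\small $B$}; \node at (-0.25,1.1) {\small $C$}; \node at (-0.25,1.9) {\small $U$};
\end{scope}}
\fill[blue,opacity=0.25] (1.2,0) rectangle (2,0.6);
\fill[red,opacity=0.25] (1.2,1.6) rectangle (2,2.2);
\fill[opacity=0.12] (0,0.6) rectangle (1.2,1.6);
\node at (1.6,0.3) {\small blue}; \node at (1.6,1.9) {\small red}; \node at (0.6,1.1) {$\Gamma_2$};
\fill[red,opacity=0.25] (6.2,0) rectangle (7,0.6);
\fill[blue,opacity=0.25] (6.2,1.6) rectangle (7,2.2);
\fill[opacity=0.12] (7,0.6) rectangle (8.2,1.6);
\node at (6.6,0.3) {\small red}; \node at (6.6,1.9) {\small blue}; \node at (7.6,1.1) {$\Gamma_2$};
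\end{tikzpicture}
\caption{The two outcomes of the coin in Lemma~\ref{lem:branch}. The position of the last sample decides which of the two earlier samples is blue.}
\label{fig:branch}
\end{figure}

In Lemma~\ref{lem:branch}, the first gadget pays a factor of two in its rows and in its value of $a$, and the second pays a factor of two in its columns. Applying the lemma along Pascal's triangle gives the following family.

\begin{theorem}\label{thm:pascal}
For all integers $0\le j\le r$, there is a
\[
\left(2^{r-j}\tbinom rj,\;\; 2^{j}\tbinom rj,\;\; \tbinom rj,\;\; 2^{j}\right)\text{-gadget }\;\Gamma_{r,j}.
\]
\end{theorem}

\begin{proof}
We use induction on $r$. If $j=0$ or $j=r$, a single fixed point is such a gadget. Otherwise apply Lemma~\ref{lem:branch} with $\Gamma_1=\Gamma_{r-1,j-1}$, $\Gamma_2=\Gamma_{r-1,j}$ and $a=2^{j-1}$. The resulting parameters are
\begin{align*}
p_1+2p_2&=2^{r-j}\tbinom{r-1}{j-1}+2\cdot2^{r-1-j}\tbinom{r-1}{j}=2^{r-j}\tbinom rj,\\
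2q_1+q_2&=2\cdot2^{j-1}\tbinom{r-1}{j-1}+2^{j}\tbinom{r-1}{j}=2^{j}\tbinom rj,\\
k_1+k_2&=\tbinom{r-1}{j-1}+\tbinom{r-1}{j}=\tbinom rj,
\end{align*}
and $2a=2^j$.
\end{proof}

Our second operation multiplies all four parameters. Let $\Gamma$ be a $(p,q,k,a)$-gadget and $\Gamma'$ a $(p',q',k',a')$-gadget. Divide $[pp']\times[qq']$ into a $p\times q$ array of \emph{cells}, each a translate of $[p']\times[q']$. To sample from the \emph{product} $\Gamma\otimes\Gamma'$, draw a sequence $z_1,z_2,\dots$ from $\Gamma$. Then, for $i=1,2,\dots$ in turn, let an independent sample of $\Gamma'$ arrive in cell $z_i$.

\begin{lemma}\label{lem:product}
The product $\Gamma\otimes\Gamma'$ is a $(pp',qq',kk',aa')$-gadget.
\end{lemma}

\begin{proof}
Take a strict chain of $k$ cells among the $z_i$, and a strict chain of $k'$ points in each of these cells. Their union is a strict chain of $kk'$ points.

Fix a deterministic algorithm and let $X_i$ be the number of points it accepts in cell $z_i$. The $i$-th sample of $\Gamma'$ is independent of $z_1,\dots,z_i$ and of the earlier samples. Conditioning on these and applying \eqref{eq:hard} to $\Gamma'$ gives $\E X_i\le a'\Pr[X_i>0]$.

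Next, consider the following randomized algorithm for $\Gamma$. When $z_i$ arrives, it draws a sample of $\Gamma'$, feeds it to the fixed algorithm in cell $z_i$, and accepts $z_i$ if $X_i>0$. If two cells cross, then every point of one crosses every point of the other, so this algorithm is valid. It accepts something exactly when $S\neq\emptyset$. Applying \eqref{eq:hard} to $\Gamma$, we obtain
\[
\E|S|=\sum_i\E X_i\le a'\sum_i\Pr[X_i>0]\le aa'\Pr[S\ne\emptyset].\qedhere
\]
\end{proof}

We will turn $(k^2,k^2,k,a)$-gadgets into networks. For this we need to know that the long chain in a power of such a gadget is not concentrated in a few rows or columns. A \emph{block of order $h$} is an interval of the form $\{uk^{2h}+1,\dots,(u+1)k^{2h}\}$ with $u\ge0$ an integer. We call a set $X\subseteq[k^{2\ell}]$ \emph{spread} if, for every $0\le h\le\ell$, it has at most $k^h$ elements in each block of order $h$.

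\begin{lemma}\label{lem:spread}
Let $\Gamma$ be a $(k^2,k^2,k,a)$-gadget, and put $\Gamma^1=\Gamma$ and $\Gamma^\ell=\Gamma\otimes\Gamma^{\ell-1}$. Then $\Gamma^\ell$ is a $(k^{2\ell},k^{2\ell},k^\ell,a^\ell)$-gadget. Moreover, every sequence in its support contains a strict chain of $k^\ell$ points whose projections to both axes are spread.
\end{lemma}

\begin{proof}
The parameters follow from Lemma~\ref{lem:product}. For $\ell=1$, any strict chain of $k$ points has spread projections. For $\ell>1$, take a strict chain of $k$ cells, and in each cell take the chain given by induction. On either axis, these $k$ cells project to distinct blocks of order $\ell-1$. A block of order $h<\ell$ therefore meets the projection of at most one of the $k$ inner chains, and contains at most $k^h$ of its elements. The bound for $h=\ell$ is the total size of the chain.
\end{proof}

\section{Disjoint Paths}\label{sec:paths}

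We begin with the upper bound against which our results should be measured. It is a randomized form of the bounded-length greedy algorithm \cite{kleinberg}.

\begin{theorem}[Folklore]\label{thm:folklore}
There is a $2(1+\sqrt{|E|})$-competitive randomized algorithm for online EDP and for online multicast.
\end{theorem}

\begin{proof}
Call a path or tree \emph{short} if it has at most $\sqrt{|E|}$ edges. With probability $\frac12$, accept only the first request that can be routed. Otherwise, accept every request that has a short route on the unused edges, and give it such a route. Let $g$ be the number of requests accepted by this second rule, and suppose $\OPT\ge1$. Then $\E[\ALG]=(1+g)/2$.

An optimal solution has at most $\sqrt{|E|}$ routes that are not short. Each of its short routes either serves a request accepted by the second rule, or contains one of the at most $g\sqrt{|E|}$ edges used by that rule. Hence $\OPT\le\sqrt{|E|}+g+g\sqrt{|E|}\le(1+\sqrt{|E|})(1+g)$.
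\end{proof}

For the lower bounds, we use the easy direction of Yao's principle \cite{yao}.

\begin{lemma}[Yao's Principle]\label{lem:yao}
Suppose that a distribution over request sequences has $\OPT\ge K$ on its whole support, and that every deterministic online algorithm accepts at most $A$ requests in expectation. Then every randomized algorithm has competitive ratio at least $K/A$.
\end{lemma}

A grid of side $k^{2\ell}$ requires $k^{2\ell}$ sources and $k^{2\ell}$ sinks. However, the offline solution uses only $k^\ell$ of each, and these are spread. This allows us to gather its paths in a tree of walls that become wider only as more paths join. A \emph{funnel} is a plane graph of maximum degree three, drawn in a rectangle, with \emph{terminals} on the top side and \emph{ports} on the bottom side. Terminals and ports have degree one and are numbered from left to right.

\begin{lemma}\label{lem:funnel}
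For all integers $k\ge2$ and $\ell\ge1$, there is a funnel $F_\ell$ with $k^{2\ell}$ terminals, $k^\ell$ ports and at most $3\ell k^{2\ell+1}$ vertices that has the following property. For every spread set of terminals $x_1<\dots<x_s$, there are vertex-disjoint paths that join $x_i$ to port $i$ for all $i\in[s]$. Moreover, $F_\ell$ has a fixed acyclic orientation that all these paths follow.
\end{lemma}

\begin{proof}
We first build a funnel $W(w,h)$ with $w$ terminals and $h$ ports that routes \emph{any} set of at most $h$ terminals in this way (see Figure~\ref{fig:wall}). Take a grid with $w$ columns and $h$ rows, with rows numbered from the top. Attach terminal $c$ to the top of column $c$ and port $i$ to the left end of row $i$. Draw the port edges down along the left of the grid, with that of port $1$ outermost. The ports then reach the bottom side in the order $1,\dots,h$.

Given terminals $x_1<\dots<x_s$ with $s\le h$, let path $i$ go down column $x_i$ to row $i$ and then left to port $i$. If $i<i'$, path $i$ uses only grid nodes in rows at most $i$ and columns at most $x_i$. In these rows, path $i'$ uses only column $x_{i'}>x_i$. So the paths are vertex-disjoint.

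To reduce the degree, split each grid node into two adjacent vertices. The first takes the edges above and to the right of the node, and the second takes the edges below and to the left. This preserves planarity and the disjoint paths, and the maximum degree becomes three. Orient the old edges downward and leftward, and each new edge from the first vertex to the second. This orientation is acyclic and the paths follow it. The funnel $W(w,h)$ has $2wh+w+h$ vertices.

Now let $F_1=W(k^2,k)$. For $\ell>1$, place $k^2$ copies of $F_{\ell-1}$ side by side above a copy of $W(k^{\ell+1},k^\ell)$. Identify their $k^{\ell+1}$ ports, in order, with the terminals of $W(k^{\ell+1},k^\ell)$. The result is the funnel $F_\ell$, and it inherits an acyclic orientation.

A spread set of terminals has at most $k^\ell$ elements, and its restriction to each copy of $F_{\ell-1}$ is spread. By induction, we can route it to the ports of these copies without changing its left-to-right order. We then continue through $W(k^{\ell+1},k^\ell)$.

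Finally, $W(k^{\ell+1},k^\ell)$ has $2k^{2\ell+1}+k^{\ell+1}+k^\ell\le3k^{2\ell+1}$ vertices. By induction, $F_\ell$ has at most
\[
k^2\cdot3(\ell-1)k^{2\ell-1}+3k^{2\ell+1}=3\ell k^{2\ell+1}
\]
vertices.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \x in {1,...,7} {\draw[gray] (\x,1)--(\x,4); \fill (\x,4) circle (2.5pt);}
\foreach \y in {1,2,3} {\draw[gray] (1,\y)--(7,\y);}
\draw[very thick] (2,4)--(2,3)--(-1.4,3)--(-1.4,0);
\draw[very thick] (5,4)--(5,2)--(-0.6,2)--(-0.6,0);
\draw[very thick] (6,4)--(6,1)--(0.2,1)--(0.2,0);
\foreach \x/\i in {-1.4/1,-0.6/2,0.2/3} {\fill (\x,0) circle (2.5pt); \node at (\x,-0.5) {\small $\i$};}
\node at (2,4.5) {\small $x_1$}; \node at (5,4.5) {\small $x_2$}; \node at (6,4.5) {\small $x_3$};
\end{tikzpicture}
\caption{The funnel $W(7,3)$ before its grid nodes are split, with three terminals routed to the ports in order.}
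\label{fig:wall}
\end{figure}

Two funnels joined at their ports turn the chain game into a routing problem.

\begin{lemma}\label{lem:reduction}
Suppose there is a $(k^2,k^2,k,a)$-gadget with $k\ge2$ and $a\le k^\alpha$, where $0\le\alpha<1$. Then for every sufficiently large $n$, there is an $n$-vertex planar network of maximum degree three on which every randomized algorithm for online EDP has competitive ratio
\[
\Omega\!\left((n/\log n)^{(1-\alpha)/2}\right).
\]
The hidden constant depends only on $k$, and all requests have their endpoints on the outer face. The same bound holds for vertex-disjoint paths, and for directed paths in an acyclic orientation of the network.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the gadget and let $\ell$ be the largest integer with $6\ell k^{2\ell+1}\le n$. Then $\ell\le\log_2n$ and $n<6(\ell+1)k^{2\ell+3}$, so $k^{2\ell}=\Omega(n/\log n)$.

Form a network $N_\ell$ from $F_\ell$ and its mirror image in a horizontal line, by identifying corresponding ports. It is drawn in a rectangle, with sources $s_1,\dots,s_{k^{2\ell}}$ along the top and sinks $t_1,\dots,t_{k^{2\ell}}$ along the bottom, both from left to right. It has maximum degree three and at most $n$ vertices. We subdivide an edge until it has exactly $n$. To generate the requests, we sample a sequence from $\Gamma^\ell$ and replace each point $(x,y)$ by the request $(s_x,t_y)$.

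\medskip\noindent\textbf{Offline solution.}
By Lemma~\ref{lem:spread}, the sequence contains a strict chain $(x_i,y_i)_{i\in[k^\ell]}$ with spread projections. Number its points so that both coordinates increase with $i$. By Lemma~\ref{lem:funnel}, we can join each $s_{x_i}$ to port $i$ in the upper funnel, and each $t_{y_i}$ to port $i$ in the lower funnel. The resulting paths are vertex-disjoint, so $\OPT\ge k^\ell$.

\medskip\noindent\textbf{Online solution.}
Suppose that $(x,y)$ and $(x',y')$ cross, say $x<x'$ and $y>y'$. Then $s_x,s_{x'},t_y,t_{y'}$ are distinct and occur in this cyclic order on the boundary of the rectangle. By planarity, every $s_x$--$t_y$ path shares a vertex with every $s_{x'}$--$t_{y'}$ path. The four endpoints have degree one, so the shared vertex is internal to both paths. It has degree at most three, so the paths also share an edge. Thus every online routing algorithm is a valid algorithm for the chain game on $\Gamma^\ell$, and it accepts at most $a^\ell$ requests in expectation.

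\medskip
By Lemma~\ref{lem:yao}, the competitive ratio is at least $(k/a)^\ell\ge(k^{2\ell})^{(1-\alpha)/2}$, as claimed. The offline paths are vertex-disjoint. They are also directed paths if we orient the upper funnel as in Lemma~\ref{lem:funnel} and the lower funnel in reverse. Either requirement only restricts the online algorithm further, which proves the last assertion.
\end{proof}

It remains to choose the gadget. The simplest choice already improves on the exponent $0.138$, and we record it as a warm-up.

\begin{theorem}\label{thm:quarter}
The competitive ratio of online EDP on planar networks of maximum degree three is $\Omega((n/\log n)^{1/4})$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pascal}, $\Gamma_{4,1}$ is a $(32,8,4,2)$-gadget. By Lemma~\ref{lem:product}, its product with its transpose is a $(256,256,16,4)$-gadget. Apply Lemma~\ref{lem:reduction} with $k=16$ and $\alpha=\frac12$.
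\end{proof}

For the main result, we take $j$ to be roughly the smallest fraction of $r$ for which the grid still fits into the network.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ and every sufficiently large $n$, there is an undirected $n$-vertex planar network of maximum degree three on which every randomized algorithm for online EDP has competitive ratio at least $n^{\gamma-\epsilon}$. All requests have their endpoints on the outer face. The same bound holds for vertex-disjoint paths and for planar directed acyclic networks.
\end{theorem}

\begin{proof}
Choose a rational $\tau$ with $\theta<\tau<\min\{\theta+\epsilon,\frac12\}$, so that $H(\tau)>\frac12$. Choose $r$ such that $j=\tau r$ is an integer and
\[
\binom rj\ge\frac{2^{rH(\tau)}}{r+1}\ge2^{r/2}.
\]
The first inequality is the standard entropy bound, and the second holds for all large $r$. Put $k=\binom rj^2$, so that $k\ge2^r$.

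By Theorem~\ref{thm:pascal} and Lemma~\ref{lem:product}, the product of $\Gamma_{r,j}$ with its transpose is a $(2^rk,\,2^rk,\,k,\,4^j)$-gadget. Since $2^rk\le k^2$, it is also a $(k^2,k^2,k,4^j)$-gadget. Moreover, $4^j=(2^r)^{2\tau}\le k^{2\tau}$. Lemma~\ref{lem:reduction} with $\alpha=2\tau$ gives a lower bound of
\[
\Omega\!\left((n/\log n)^{1/2-\tau}\right).
\]
As $\frac12-\tau>\gamma-\epsilon$, this exceeds $n^{\gamma-\epsilon}$ for large $n$.
\end{proof}

Small parameters already capture much of the gain. For example, $r=12$ and $j=2$ satisfy $\binom rj=66\ge2^{r/2}$ and give an exponent above $\frac13$.

\section{Multicast}\label{sec:multicast}

The exponent in Theorem~\ref{thm:main} is limited by the number of terminals, since all coin flips must be recorded in the two endpoints of a request. A multicast request has more endpoints over which to distribute them.

\begin{theorem}\label{thm:multicast}
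Fix $d\ge4$. For every sufficiently large $n$, there is a directed acyclic network with $n$ vertices and $O(n)$ edges on which every randomized algorithm for online multicast with $d$ receivers has competitive ratio
\[
\Omega\!\left((n/\log n)^{\frac12-\frac1{2\log_2d}}\right).
\]
The hidden constants depend only on $d$.
\end{theorem}

\begin{proof}
We consider points $(x_0,x_1,\dots,x_d)$ with $d+1$ coordinates. Two points now \emph{cross} if $(x_0-x_0')(x_i-x_i')<0$ for some $i\in[d]$. A \emph{strict chain} is a set that can be ordered so that all $d+1$ coordinates strictly increase. Gadgets and their products are defined as before, with one side length for each axis. The proofs of Lemmas~\ref{lem:product} and~\ref{lem:spread} use only two geometric facts: points in crossing cells cross, and strict chains inside the cells of a strict chain combine into a strict chain. Both facts remain true, so both lemmas hold in this setting.

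\medskip\noindent\textbf{Gadget.}
By Theorem~\ref{thm:pascal}, $\Gamma_{d,1}$ is a $(2^{d-1}d,\,2d,\,d,\,2)$-gadget in the plane. For $i\in[d]$, map each of its points $(x,y)$ to the point whose $i$-th coordinate is $x$ and whose other $d$ coordinates all equal $y$. This map preserves crossing pairs and strict chains. Its image is therefore a gadget $\Delta_i$ with chain length $d$ and $a=2$. It has side length $2^{d-1}d$ on axis $i$ and $2d$ on every other axis.

The product $\Gamma$ of $\Delta_1,\dots,\Delta_d$ has chain length $k=d^d$ and $a=2^d=k^{1/\log_2d}$. Each of its side lengths is at most
\[
2^{d-1}d\,(2d)^{d-1}\le4^dd^d\le k^2,
\]
where we used $d\ge4$. We regard $\Gamma$ as a gadget on $[k^2]^{d+1}$.

\medskip\noindent\textbf{Network.}
Let $\ell$ be the largest integer with $3(d+1)\ell k^{2\ell+1}\le n$, so that $k^{2\ell}=\Omega(n/\log n)$. Take $d+1$ copies of $F_\ell$, numbered $0,\dots,d$, and identify corresponding ports of all copies. Orient copy $0$ as in Lemma~\ref{lem:funnel} and the other copies in reverse. Subdivide an edge until there are $n$ vertices. The network is acyclic and has $O(n)$ edges. We sample a sequence from $\Gamma^\ell$ and replace each point $(x_0,\dots,x_d)$ by a request. Its source is terminal $x_0$ of copy $0$, and its $i$-th receiver is terminal $x_i$ of copy $i$.

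The sequence contains a strict chain of $k^\ell$ points with spread projections to all axes. By Lemma~\ref{lem:funnel}, in every copy we can join the terminal of the $h$-th point of this chain to port $h$, using vertex-disjoint paths. The $d+1$ paths that meet at port $h$ form a directed tree for the $h$-th request. Hence $\OPT\ge k^\ell$.

Now suppose that two points cross in coordinates $0$ and $i$. Trees for the two requests contain directed paths from their sources to their $i$-th receivers. A directed path that leaves the ports into a copy $i'\ge1$ cannot return to them, so both paths lie in copies $0$ and $i$. These two copies form the network $N_\ell$, and the paths share an edge by the proof of Lemma~\ref{lem:reduction}. Every online algorithm thus plays the chain game on $\Gamma^\ell$ and accepts at most $a^\ell$ requests in expectation. By Lemma~\ref{lem:yao}, its competitive ratio is at least
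\[
(k/a)^\ell=(k^{2\ell})^{\frac12-\frac1{2\log_2d}}.\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:folklore}, this shows that $\frac12$ is the smallest $c$ for which an $O(|E|^c)$-competitive algorithm exists for every fixed number of receivers.

\section{Conclusion}

We have raised the lower bound for randomized online disjoint paths from $n^{0.138}$ to $n^{0.3899}$, and we have shown that the exponent $\frac12$ is optimal for directed multicast with boundedly many receivers.

The main problem that remains is the exact exponent for paths. We do not claim that $\gamma$ is optimal, even for planar networks with all terminals on one face. Any better $(k^2,k^2,k,a)$-gadget would improve Theorem~\ref{thm:main} through Lemma~\ref{lem:reduction}. In the other direction, we know of no online algorithm with ratio $O(n^{1/2-\delta})$ for a constant $\delta>0$ on all sparse networks.

Our proofs also rely on accepted requests being permanent. With preemption, an algorithm could drop its blue points in Lemma~\ref{lem:branch} once the coin is revealed. It would be interesting to know how far the preemptive lower bound of \cite{bfl} can be raised, and whether Theorem~\ref{thm:multicast} extends to undirected networks.

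\end{document}
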